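\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\vp}{\mathsf v}
\newcommand{\s}{\mathsf s}
\newcommand{\D}{\mathsf D}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Sequences avoiding an interval of zero-sum lengths]{Sequences avoiding an interval of zero-sum lengths: Rank Two Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=(\Z/m\Z)\oplus(\Z/n\Z)$ with $2\leq m\mid n$. Let $\s_{[a,b]}(G)$ be the least length that forces a sequence over $G$ to have a zero-sum subsequence with length in $[a,b]$. This constant and its extremal sequences are known for $a=1$, where the inverse problem was completed by Ebert and Grynkiewicz, and for $a=b=n$. We treat all intervals with $1\leq a\leq n\leq b\leq m+n-1$. We prove that $\s_{[a,b]}(G)=2m+2n-3-(b-a)$ and determine all extremal sequences. In particular, if $m=n$, $k\in[2,n-2]$ and $a\in[1,n]$, then a sequence of $2n-3+k+a$ terms with no zero-sum of length in $[a,2n-1-k]$ equals $0^{[a-1]}\bdot e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$ for some basis $(e_1,e_2)$, where $x^{[j]}$ stands for $j$ copies of $x$. The theorem of Ebert and Grynkiewicz is the case $a=1$ with $n$ prime.
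\end{abstract}

\maketitle

\section{Introduction}

Write $C_n$ for a cyclic group of order $n$, and let $G$ be an additive finite abelian group with exponent $\exp(G)$. A sequence $S=g_1\bdot\ldots\bdot g_\ell$ over $G$ is a finite unordered list of elements, possibly with repetitions, and $g^{[j]}$ stands for $j$ copies of $g$. It is \emph{zero-sum} if its sum $\sigma(S)$ is $0$. For integers $1\leq a\leq b$, we call $S$ \emph{$[a,b]$-free} if none of its zero-sum subsequences has length in $[a,b]$. Following the notation of \cite{GeGS}, let $\s_{[a,b]}(G)$ be the least $\ell$ such that no sequence of length $\ell$ over $G$ is $[a,b]$-free. The $[a,b]$-free sequences of length $\s_{[a,b]}(G)-1$ are called \emph{extremal}.

Two kinds of intervals have been studied at length. For $a=1$ one obtains the constant $\s_{\leq b}(G)$ of Delorme, Ordaz and Quiroz \cite{DOQ}. It equals $\eta(G)$ when $b=\exp(G)$, and the Davenport constant $\D(G)$ when $b$ is large. For $a=b=\exp(G)$ one obtains the Erd\H{o}s--Ginzburg--Ziv constant $\s(G)$. In rank two, $\s_{\leq b}(G)$ was found by Wang and Zhao, and the value of $\s(G)$ rests on Reiher's proof of the Kemnitz conjecture.

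\begin{theorem}[\cite{WZ}, \cite{R1}, {\cite[Theorem 5.8.3]{GH}}]\label{known-direct}
Let $G=C_m\oplus C_n$ with $1\leq m\mid n$. Then $\D(G)=m+n-1$, $\s(G)=2m+2n-3$, and
$$\s_{\leq m+n-1-k}(G)=m+n-1+k\quad\mbox{for }k\in[0,m-1].$$
\end{theorem}

The extremal sequences for $a=1$ in $C_n\oplus C_n$ are listed in the next theorem. The cases $k\in\{0,1,n-1\}$ come from the work on Properties B and C \cite{R2,GGG,Sch}. The range $k\in[2,n-2]$ was begun in \cite{GWZ}, reduced to prime $n$ by Grynkiewicz and C.~Liu \cite{GL1}, and settled for primes by Ebert and Grynkiewicz \cite{EG}. The corresponding list for $C_m\oplus C_n$ is given in \cite{GL2}, and it is unconditional by \cite{EG}.

\begin{theorem}[\cite{EG,GGG,GL1,R2,Sch}]\label{known-inverse}
Let $n\geq2$ and $k\in[0,n-1]$, and let $S$ be a $[1,2n-1-k]$-free sequence of length $2n-2+k$ over $C_n\oplus C_n$. Then the following hold for a suitable basis $(e_1,e_2)$.
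\begin{itemize}
\item[1.] If $k=0$, then $S\bdot(-\sigma(S))$ has the form in Item 2.
\item[2.] If $k=1$, then $S=e_1^{[n-1]}\bdot(x_1e_1+e_2)\bdot\ldots\bdot(x_ne_1+e_2)$ with $x_1+\ldots+x_n\equiv1\pmod n$.
\item[3.] If $k\in[2,n-2]$, then $S=e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$.
\item[4.] If $k=n-1$, then $S=e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(xe_1+e_2)^{[n-1]}$ with $\gcd(x,n)=1$.
\end{itemize}
\end{theorem}

For $a=b=n$, the cyclic case is classical. The rank two case is Gao's Property D conjecture, recently proved by M.~Liu.

\begin{theorem}[see \cite{Sch} for Item 1; {\cite[Theorem 1.1]{Liu}} for Item 2]\label{propD}
Let $n\geq2$.
\begin{itemize}
\item[1.] An $[n,n]$-free sequence of length $2n-2$ over $C_n$ has the form $c_1^{[n-1]}\bdot c_2^{[n-1]}$ with $\ord(c_1-c_2)=n$.
\item[2.] An $[n,n]$-free sequence of length $4n-4$ over $C_n\oplus C_n$ consists of four distinct elements, each with multiplicity $n-1$.
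\end{itemize}
\end{theorem}

The purpose of this paper is to remove the restriction $a=1$ from the theorem of Ebert and Grynkiewicz. Our first result says that the short zero-sums need not be forbidden. If lengths below $a$ are allowed, then the only change to the extremal sequences is that they acquire $a-1$ zeros.

\begin{theorem}\label{main}
Let $n\geq2$, $k\in[0,n-2]$ and $a\in[1,n]$. Let $S$ be an $[a,2n-1-k]$-free sequence of length $2n-3+k+a$ over $C_n\oplus C_n$. Then $S=0^{[a-1]}\bdot S'$, where $S'$ is $[1,2n-1-k]$-free. In particular, if $k\in[2,n-2]$, then there is a basis $(e_1,e_2)$ such that
$$S=0^{[a-1]}\bdot e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}.$$
\end{theorem}

The case $a=1$ with $n$ prime and $k\geq 2$ is the main theorem of \cite{EG}. By appending a zero, one sees that the statement for $a+1$ implies that for $a$, so $a=n$ is the strongest case. The range of $a$ is best possible, since for $a>n$ the interval contains no multiple of $n$. The conclusion also fails for $k=n-1$ and $a=n$, where the hypothesis is invariant under translation.

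Our second result solves both the direct and the inverse problem for every group of rank two.

\begin{theorem}\label{general}
Let $G=C_m\oplus C_n$ with $2\leq m\mid n$. Let $a\in[1,n]$, $k\in[0,m-1]$ and $b=m+n-1-k$. Then
$$\s_{[a,b]}(G)=\s_{\leq b}(G)+a-1=2m+2n-3-(b-a).$$
If $k\leq m-2$, then $S$ is extremal if and only if it has one of the following forms.
\begin{itemize}
\item[1.] $S=0^{[a-1-tm]}\bdot f_1^{[m]}\bdot\ldots\bdot f_t^{[m]}\bdot S'$, where $0\leq tm\leq a-1$, the sequence $S'$ is $[1,b]$-free of length $m+n-2+k$, and each of the (not necessarily distinct) elements $f_i$ has order $m$ and occurs $m-1$ times in $S'$.
\item[2.] $S=0^{[a-1-n+m]}\bdot g_1^{[n-1]}\bdot g_2^{[n-1]}\bdot(g_1+g_2)^{[k]}$, where $a>n-m$, the elements $g_1,g_2$ generate $G$, and $\ord(g_1-g_2)=n$.
\end{itemize}
\end{theorem}

In the remaining case $k=m-1$, a sequence $S$ is extremal exactly when $S\bdot0^{[n-a]}$ is extremal for $\s(G)$, and those sequences are known from \cite{Sch} and \cite{Liu}. The second family is not contained in the first when $n\geq3m$: take $g_1=e_1+e_2$ and $g_2=e_1+2e_2$ for a basis with $\ord(e_2)=n$. The identity $\s_{[a,b]}(G)=\s_{\leq b}(G)+a-1$ does not hold in every group, as it fails for $C_2^7\oplus C_6$ with $a=b=6$ \cite{WZeng}. The case $k=0$ is close to the study of normal sequences, in which all lengths from $a$ upwards are forbidden; see Girard \cite{Gi}.

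The proofs use Theorems \ref{known-direct}--\ref{propD} and do not give new proofs of them. The main case is Theorem \ref{main} for a prime $n=p$. We first adapt the eight-point blocks of \cite{Liu} to find a term of multiplicity above $p/2$ in a counterexample. For $\s(G)$, one would now translate this term to $0$ and apply an argument of Gao \cite{Gao}. For an interval of lengths, translation is not available. We keep Gao's idea of trading a subsequence for copies of the frequent term, and combine it with several applications of the polynomial method. Composite $n$ and the case $m<n$ are then handled by the inductive method, in the manner of \cite{GL2,Sch}.

\section{Preliminaries}

All intervals are intervals of integers. For a sequence $S$, we write $|S|$ for its length and $\vp_g(S)$ for the multiplicity of $g$. The notation $T\mid S$ means that $T$ is a subsequence of $S$, and $S\bdot T^{[-1]}$ is what remains after deleting it. Subsequences $T_1,\ldots,T_j$ are \emph{disjoint} if $T_1\bdot\ldots\bdot T_j\mid S$. The set of sums of exactly $j$ terms of $S$ is $\Sigma_j(S)$. Subtracting $g$ from every term of $S$ gives $S-g$, and deleting all zeros gives $S^*$. Homomorphisms are applied term by term.

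A sequence is \emph{zero-sum free} if it has no nonempty zero-sum subsequence. A nonempty zero-sum sequence is \emph{minimal} if all its proper subsequences are zero-sum free; it then has length at most $\D(G)$. If $S$ is zero-sum free of length $\D(G)-1$, then every nonzero $g\in G$ is a subsum of $S$, as one sees by appending $-g$.

The first lemma is a standard form of the polynomial method. It goes back to \cite{Ol} and \cite{AFK}, and such polynomials are also used in \cite{R2}.

\begin{lemma}\label{poly}
Let $p$ be a prime and let $S=g_1\bdot\ldots\bdot g_\ell$ be a sequence over $\F_p^r$.
\begin{itemize}
\item[(a)] Let $P_S(x)\in\F_p$ be the sum of $(-1)^{|I|}$ over all $I\subseteq[1,\ell]$ with $\sum_{i\in I}g_i=x$. Then $P_S$ is given by a polynomial of degree at most $r(p-1)-\ell$, and it is zero if this number is negative.
\item[(b)] If $r=2$ and the lengths of all nonempty zero-sum subsequences of $S$ lie in $t$ nonzero residue classes modulo $p$, then $\ell\leq2p-2+t$.
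\end{itemize}
\end{lemma}

\begin{proof}
The empty sequence gives the polynomial $\prod_{j=1}^r(1-x_j^{p-1})$. Appending $g$ replaces $P(x)$ by $P(x)-P(x-g)$, which lowers the degree. This proves (a). For (b), apply (a) to the terms $(g_i,1)\in\F_p^3$. The polynomial $P(0,0,z)$ equals $1$ at $z=0$ and has at least $p-1-t$ roots, so $p-1-t\leq3p-3-\ell$.
\end{proof}

Next let $p=2h+1\geq5$ be a prime. For a set or sequence $B$ of points of $\F_p^2$, let $\rho(B)$ be the rank of the vectors $(1,x,y,x^2,xy,y^2)$ with $(x,y)$ in $B$. Up to five distinct points, no four of them collinear, give independent vectors. Three or more collinear points together with $j\leq2$ points off their line give rank $3+j$.

Let $K$ be an algebraic closure of $\F_p$. We identify the group algebra $K[\F_p^2]$ with $K[X,Y]/(X^p,Y^p)$, sending $z=(x,y)$ to $[z]=(1+X)^x(1+Y)^y$. Then $\sum_z[z]=X^{p-1}Y^{p-1}$. For $Z\subseteq\F_p^2$, consider the $K$-linear combinations of the $[z]$, $z\in Z$, that have no terms of degree below $4$. Let $\mathcal L(Z)$ be the space of their homogeneous parts of degree $4$.

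\begin{lemma}[\cite{Liu}, Lemmas 2.1, 5.1, 4.1 and 4.2]\label{liu}
Let $p=2h+1\geq5$ be a prime.
\begin{itemize}
\item[(a)] Let $S$ be a $[p,p]$-free sequence over $\F_p^2$ with all multiplicities at most $h$. Then every affine line contains at most $3h$ terms of $S$, and every geometrically nonsingular conic defined over $\F_p$ contains at most $6h$ terms of $S$.
\item[(b)] If $B$ consists of six distinct points and $\rho(B)=6$, then no nonzero polynomial over $K$ of degree at most $3$ vanishes on $\Sigma_2(B)$.
\item[(c)] If $B$ consists of eight distinct points and $\rho(B)=6$, then $\dim\mathcal L(\Sigma_2(B))\geq3$.
\end{itemize}
\end{lemma}

The following is \cite[Lemma 3.1]{Liu}, which is stated there for particular sets $Z_i$. We recall Liu's argument, since we need other sets.

\begin{lemma}\label{product}
Let $p=2h+1\geq5$ be a prime. If $Z_1,\ldots,Z_h\subseteq\F_p^2$ satisfy $\dim\mathcal L(Z_i)\geq3$, then $Z_1+\ldots+Z_h=\F_p^2$.
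\end{lemma}

\begin{proof}
After setting $X=1$, each $\mathcal L(Z_i)$ contains three polynomials in $Y$ of distinct degrees less than $p$, so their Wronskian is nonzero. Choose $t\in K$ that is a root of none of these $h$ Wronskians, and put $V=Y-tX$. Each $\mathcal L(Z_i)$ then contains a form that is divisible by $V^2$ but not by $V^3$. Multiply the corresponding elements of the group algebra. Since $V^p=0$ and all monomials of degree above $4h=2p-2$ vanish, the product is a nonzero multiple of $X^{p-1}V^{p-1}=X^{p-1}Y^{p-1}=\sum_z[z]$. Its support lies in $Z_1+\ldots+Z_h$.
\end{proof}

\begin{theorem}[\cite{Ed}]\label{edmonds}
The ground set of a matroid with rank function $\mathrm{rk}$ can be partitioned into $h$ independent sets if and only if $|A|\leq h\cdot\mathrm{rk}(A)$ for every subset $A$.
\end{theorem}

\section{Proof of main results}

We begin with the case where $a$ is small compared with $b$. The first lemma lets us move the left endpoint of the interval.

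\begin{lemma}\label{shift}
Let $S$ be $[a,b]$-free.
\begin{itemize}
\item[(a)] If $j\in[0,b-a]$, then $S\bdot0^{[j]}$ is $[a+j,b]$-free.
\item[(b)] If $V\mid S$ is zero-sum and $|V|\leq b-a+1$, then $|V|<a$ and $S\bdot V^{[-1]}$ is $[a-|V|,b]$-free.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), delete the new zeros from a zero-sum subsequence. In (b) we have $|V|\leq b$, and hence $|V|<a$. If $T\mid S\bdot V^{[-1]}$ were zero-sum with $|T|\in[a-|V|,a-1]$, then $|T\bdot V|\in[a,b]$.
\end{proof}

\begin{lemma}\label{exchange}
Let $n\geq2$, $k\in[0,n-2]$ and $b=2n-1-k$. Let $S=V\bdot S'$ be a sequence over $C_n\oplus C_n$, where $|S'|=2n-2+k$ and $V$ is zero-sum of length $v\in[2,n]$. Suppose that all nonempty zero-sum subsequences of $S$ of length at most $b$ have length $v$, and that no two of them are disjoint. Then $V=e^{[n]}$ for some $e$ with $\vp_e(S')=n-1$.
\end{lemma}

\begin{proof}
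The sequence $S'$ is $[1,b]$-free, so it is described by Theorem \ref{known-inverse}. It suffices to show that $\vp_u(S')=n-1$ for each term $u$ of $V$. Indeed, then $u^{[n]}\mid S$, so $v=n$, and two different values of $u$ would give disjoint zero-sums. Fix $u$, and note that $u\neq0$ because $v\geq2$. Call a term \emph{upper} if it lies in $e_2+\langle e_1\rangle$.

\medskip
\noindent\textbf{Case 1:} $k=0$.

Here $b=\D(C_n\oplus C_n)$, so every nonempty zero-sum subsequence of $S$ is minimal and has length $v$. There is some $T\mid S'$ with $\sigma(T)=u$. For every such $T$, the sequence $V\bdot u^{[-1]}\bdot T$ is zero-sum, so $|T|=1$. Thus $u$ is a term of $S'$ and is not a sum of two or more terms of $S'$.

The sequence $S'$ arises from that in Theorem \ref{known-inverse}.2 by deleting one term. Suppose that an upper term was deleted, so $\vp_{e_1}(S')=n-1$. If $u=e_1$, we are done. If $u$ is upper, then any upper term different from $u$ could be completed to the sum $u$ by copies of $e_1$. Hence all $n-1$ upper terms equal $u$.

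Suppose instead that $e_1$ was deleted. The $n$ upper terms have sum $e_1$, so $u\neq e_1$ and $u$ is upper. Completing with at most $n-2$ copies of $e_1$ shows that every upper term is $u$ or $u+e_1$. As their sum is $e_1$, exactly $n-1$ of them equal $u$.

\medskip
\noindent\textbf{Case 2:} $k\geq1$.

By Theorem \ref{known-direct}, there is some $T\mid S'$ such that $u\bdot T$ is zero-sum of length at most $b$. Hence $|T|=v-1\in[1,n-1]$. Suppose first that $T=e^{[v-1]}$ with $\vp_e(S')=n-1$. Then $V\bdot u^{[-1]}\bdot e^{[n+1-v]}$ is a zero-sum subsequence of length $n$. So $v=n$ and $u=e$, as required. Assume from now on that $T$ is not of this form.

If $k\geq2$, then $T$ contains $e_1+e_2$, or else it contains both $e_1$ and $e_2$. Replacing $e_1+e_2$ by $e_1\bdot e_2$ in the first case, and the reverse in the second, gives a zero-sum of length $v\pm1\in[1,b]$. This is impossible.

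So $k=1$, and $T$ contains $y\in[1,n-1]$ upper terms. The $n$ upper terms have sum $e_1$, so they are not all equal. Exchange an upper term of $T$ for an unused one of different value, and adjust the number of copies of $e_1$ to restore the sum. Together with $u$, this gives a zero-sum whose length differs from $v$ and is at most $y+n$. Its length must exceed $b=2n-2$. Therefore $y=n-1$, $v=n$, and $u$ is upper.

Now write any upper term of $S'$ as $u+je_1$ with $j\in[1,n]$. The other $n-1$ upper terms, together with $u\bdot e_1^{[j-1]}$, form a zero-sum of length $n+j-1$. Hence $j\in\{1,n\}$. So every upper term is $u$ or $u+e_1$, and again exactly $n-1$ of them equal $u$.
\end{proof}

\begin{lemma}\label{easy}
Let $1\leq a\leq n<b\leq2n-1$ with $2a-2\leq b$. If $S$ is an $[a,b]$-free sequence of length $4n-4-(b-a)$ over $C_n\oplus C_n$, then $\vp_0(S)=a-1$.
\end{lemma}

\begin{proof}
We use induction on $a$, the case $a=1$ being trivial. Let $a\geq2$. Then $|S|\geq4n-2-b=\s_{\leq b}(C_n\oplus C_n)$, so a shortest nonempty zero-sum $V\mid S$ satisfies $|V|\leq a-1\leq b-a+1$. By Lemma \ref{shift}(b) and induction, $S\bdot V^{[-1]}$ contains exactly $a-1-|V|$ zeros. If $|V|=1$, we are done.

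Otherwise $S$ contains no zero, so $|V|=a-1\in[2,n-1]$. All nonempty zero-sums of length at most $b$ then have length $a-1$. No two of them are disjoint, since $2a-2\in[a,b]$. Lemma \ref{exchange} gives $|V|=n$, a contradiction.
\end{proof}

\begin{definition}
Let $\gamma\in[1,n-1]$. A \emph{$\gamma$-exception} over $C_n\oplus C_n$ is an $[n,n+\gamma]$-free sequence $S$ with $|S|=4n-4-\gamma$ and $\vp_0(S)\leq n-2$.
\end{definition}

Theorem \ref{main} holds for $n$ as soon as there are no exceptions over $C_n\oplus C_n$. Indeed, for $S$ as in that theorem and $\gamma=n-1-k$, the sequence $S\bdot0^{[n-a]}$ is $[n,n+\gamma]$-free of length $4n-4-\gamma$. It must then contain exactly $n-1$ zeros, and we remove them one at a time by Lemma \ref{shift}(b).

\begin{lemma}\label{reduce}
Let $S$ be a $\gamma$-exception over $C_n\oplus C_n$, and let $\alpha=\vp_0(S)$.
\begin{itemize}
\item[(a)] The sequence $S^*$ is $[n-\alpha,n+\gamma]$-free, and $2\alpha+\gamma\leq n-3$.
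\item[(b)] If $V\mid S^*$ is zero-sum and $|V|\leq\alpha+\gamma+1$, then $S\bdot V^{[-1]}\bdot0^{[|V|]}$ is a $\gamma$-exception.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{shift}(b). If $2\alpha+\gamma\geq n-2$, then Lemma \ref{easy} applies to $S^*$ with $a=n-\alpha\geq2$ and shows that $S^*$ contains a zero, which is absurd. In (b), the new sequence is $[n,n+\gamma]$-free by Lemma \ref{shift}, and it has $\alpha+|V|\leq2\alpha+\gamma+1\leq n-2$ zeros.
\end{proof}

We turn to the prime case. The next lemma provides a term of large multiplicity. After padding with zeros, its proof follows the partition argument of \cite{Liu}, except that a block may now contain $0$ twice.

\begin{lemma}\label{heavy}
Let $p=2h+1\geq5$ be a prime and let $\gamma\in[1,h-1]$. Every $[p,p+\gamma]$-free sequence $S$ of length $4p-4-\gamma$ over $\F_p^2$ has a term of multiplicity at least $h+1$.
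\end{lemma}

\begin{proof}
Assume that all multiplicities are at most $h$. We first note that a subsequence $A\mid S$ with $\rho(A)\leq5$ satisfies
\begin{equation}\label{flats}
|A|\leq(\rho(A)+1)h.
\end{equation}
If $\rho(A)=5$, then $A$ lies on a nonsingular conic or on two lines defined over $\F_p$, and Lemma \ref{liu}(a) gives $|A|\leq6h$. If $\rho(A)\leq4$, there are three possibilities: $A$ has only $\rho(A)$ distinct terms; or $\rho(A)=3$ and $A$ lies on a line; or $\rho(A)=4$ and $A$ lies on a line and one further point. In each case $|A|\leq\rho(A)h$.

Let $W=S\bdot0^{[\gamma]}$, so $|W|=8h$. Label each term of $S$ by its value, and give the $\gamma$ added zeros one common new label. Every label is used at most $h$ times. Call a set $A$ of terms of $W$ independent if its labels are distinct and $|A|\leq\rho(A)+2$. This defines a matroid: on the labels it is the union of a linear matroid and a uniform matroid of rank $2$, and terms with the same label are parallel. If $A$ carries $\ell(A)$ labels, then its rank is $\min\{\ell(A),\rho(A)+2\}$.

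We always have $|A|\leq\ell(A)h$. We also have $|A|\leq(\rho(A)+2)h$, by \eqref{flats} and $\gamma\leq h$ if $\rho(A)\leq5$, and by $|W|=8h$ otherwise. So Theorem \ref{edmonds} gives $W=B_1\bdot\ldots\bdot B_h$ with each $B_i$ independent. Counting terms, we get $|B_i|=8$ and $\rho(B_i)=6$ for all $i$. The terms of each $B_i$ are distinct, except that at most $\gamma$ of the $B_i$ contain $0$ twice. Number the blocks so that these are among $B_1,\ldots,B_{\gamma+1}$.

For $i>\gamma+1$, let $Z_i=\Sigma_2(B_i)$. Then $\dim\mathcal L(Z_i)\geq3$ by Lemma \ref{liu}(c).

For $i\leq\gamma+1$, let $Z_i=\Sigma_3(B_i)$. Write $B_i=B\bdot z\bdot z'$, where $|B|=\rho(B)=6$ and $B$ contains $0$ if $B_i$ does. Then $z\neq z'$. The coefficient of $X^rY^s$ in $[(x,y)]$ is $\binom xr\binom ys$. By Lemma \ref{liu}(b), these functions with $r+s\leq3$ are linearly independent on $\Sigma_2(B)$. So every nonzero cubic form is the lowest part of a combination supported on $\Sigma_2(B)$. Multiplying by $[z]-[z']$, whose lowest part is a nonzero linear form, gives $\dim\mathcal L(Z_i)\geq4$.

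By Lemma \ref{product}, $W$ has a zero-sum subsequence of length $2h+\gamma+1=p+\gamma$. Deleting the added zeros leaves a zero-sum subsequence of $S$ with length in $[p,p+\gamma]$, a contradiction.
\end{proof}

\begin{lemma}\label{prime}
If $p$ is prime, then there are no exceptions over $C_p\oplus C_p$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$-exceptions exist. Choose a $\gamma$-exception $S$ and a nonzero element $g$ so that $\vp_0(S)+\vp_g(S)$ is as large as possible. Put $\alpha=\vp_0(S)$. Lemma \ref{reduce}(a) gives $2\alpha+\gamma\leq p-3$, so $p=2h+1\geq5$ and $\alpha<h$. A nonempty zero-sum of length less than $p$ cannot consist only of copies of $g$. Hence Lemma \ref{reduce}(b) and the choice of $S$ show that
\begin{equation}\label{notiny}
S^*\mbox{ is }[1,\gamma+1]\mbox{-free}.
\end{equation}

We have $|S^*|\geq3p-2$. Apply Lemma \ref{poly}(b) to $3p-2$ terms of $S^*$. This gives a zero-sum of length $p$ or $2p$, and hence of length $2p$. It splits into two nonempty zero-sums. The longer has length at least $p+\gamma+1$, and the shorter has length at least $\gamma+2$ by \eqref{notiny}. Thus $\gamma\leq h-1$. Lemma \ref{heavy} and the choice of $g$ now give $\vp_g(S)\geq h+1$. Write
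\begin{equation}\label{R}
S=0^{[\alpha]}\bdot g^{[p-1-d]}\bdot R,\qquad |R|=3p-3+d-\alpha-\gamma,
\end{equation}
where $d\in[0,h-1]$ and $R$ contains neither $0$ nor $g$.

For integers $i\in[-\alpha,\gamma]$ and $w$, say that $T\mid R$ has \emph{type} $(i,w)$ if
$$\sigma(T)=wg\quad\mbox{and}\quad|T|=w+i.$$
Equivalently, $\sigma(T-g)=-ig$ and $w=|T|-i$. Since $\alpha+\gamma<p$, a subsequence has at most one type.

\medskip
\noindent\textbf{Claim A:} If a nonempty $T\mid R$ has type $(i,w)$ with $w\leq p$, then $i\geq1$ and $w\in[1,d]$.

\begin{proof}[Proof of Claim A]
If $w\in[d+1,p]$, then $T\bdot g^{[p-w]}\mid S^*$ is zero-sum of length $p+i$, contrary to Lemma \ref{reduce}(a). If $w\leq0$, then $-w<i\leq\gamma\leq\vp_g(S)$, and $T\bdot g^{[-w]}\mid S^*$ is zero-sum of length $i$, contrary to \eqref{notiny}. So $w\in[1,d]$.

Suppose that $i\leq0$. Then $T\bdot0^{[-i]}$ has the same length and sum as $g^{[w]}$. Let $S_1$ be obtained from $S$ by replacing the former with the latter. A zero-sum subsequence of $S_1$ with at most $\vp_g(S)$ copies of $g$ is a subsequence of $S$. One with more copies contains $g^{[w]}$, because $w\leq d<\vp_g(S)$, and undoing the replacement turns it into a zero-sum subsequence of $S$ of the same length. Hence $S_1$ is a $\gamma$-exception. But $\vp_0+\vp_g$ has increased by $|T|$, a contradiction.
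\end{proof}

A nonempty zero-sum subsequence of $(R\bdot0^{[\alpha]})-g$ has the form $(T\bdot0^{[j]})-g$, where $T\mid R$ is nonempty of type $(-j,|T|+j)$. So Claim A shows that
\begin{equation}\label{noshort}
(R\bdot0^{[\alpha]})-g\mbox{ is }[1,p]\mbox{-free}.
\end{equation}
In particular, $|R|+\alpha\leq3p-3$ by Theorem \ref{known-direct}.

\medskip
\noindent\textbf{Claim B:} We have $d=0$, and no nonempty zero-sum subsequence of $R$ has length congruent modulo $p$ to an element of $[-\alpha,\gamma]$.

\begin{proof}[Proof of Claim B]
Let $T\mid R$ be a nonempty zero-sum with $|T|\equiv i\pmod p$, where $i\in[-\alpha,\gamma]$. It has type $(i,w)$ with $p\mid w$. We have $w>p$ by Claim A, and $w\leq|R|+\alpha<3p$. So $w=2p$. If $i\leq0$, then $(T\bdot0^{[-i]})-g$ is a zero-sum of length $2p$. It splits into two nonempty zero-sums, contrary to \eqref{noshort}. So $i\geq1$.

Let $T'\mid T$ be nonempty with $T'-g$ zero-sum. Then $T'\neq T$, because $\sigma(T-g)=-ig\neq0$, and $|T'|>p$ by \eqref{noshort}. The complement $T\bdot (T')^{[-1]}$ has type $(i,2p-|T'|)$, so Claim A gives $|T'|\in[2p-d,2p-1]$. Lemma \ref{poly}(b), applied to $T-g$, yields $2p+i\leq2p-2+d$. We have shown that $i\in[1,d-2]$.

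It follows that the lengths of the nonempty zero-sums of $R$ lie in at most $p-1-\alpha-\gamma+\max\{d-2,0\}$ residue classes, all nonzero. Comparing Lemma \ref{poly}(b) with \eqref{R} gives $d\leq\max\{d-2,0\}$. Hence $d=0$, and no $T$ as above exists.
\end{proof}

By Claims A and B,
\begin{equation}\label{long}
\mbox{every nonempty $T\mid R$ of type $(i,w)$ has $w\geq p+1$.}
\end{equation}

\medskip
\noindent\textbf{Claim C:} $\alpha=0$.

\begin{proof}[Proof of Claim C]
We first show that no $T\mid R$ has a type $(i,w)$ with $i\in[1-\alpha,\gamma]$ and $w\equiv-1$ or $-2\pmod p$. Such a $T$ is nonempty and has $p<w\leq|R|+\alpha-1<3p-2$. So $w\in\{2p-2,2p-1\}$. Let $\mu=\min\{\gamma,i+\alpha\}\geq1$ and $J=[i-\mu,\mu]$. Then $0\in J\subseteq[-\alpha,\gamma]$, and $J$ is invariant under $j\mapsto i-j$.

If a proper, nonempty $T'\mid T$ had $\sigma(T'-g)=-jg$ with $j\in J$, then $T'$ and its complement in $T$ would have types $(j,w')$ and $(i-j,w-w')$. By \eqref{long}, this would give $w\geq2p+2$, which is false. So if $U$ is obtained from $T-g$ by deleting one term, then $P_U(-jg)$ equals $1$ at $j=0$ and vanishes at the other $2\mu-i\geq2-i$ elements of $J$. But by Lemma \ref{poly}(a), its degree in $j$ is at most $2p-2-(w+i-1)\leq1-i$. This contradiction shows that $T$ does not exist.

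Now let $\lambda=\alpha+\gamma$, and let $\widehat R$ be the sequence over $\F_p^3$ obtained by replacing each term $x$ of $R$ with $(x,1)$. By Lemma \ref{poly}(a) and \eqref{R},
$$Q(i,w)=P_{\widehat R}(wg,\,w+i)$$
is a polynomial over $\F_p$ of total degree at most $\lambda$. By Claim B, $Q(0,0)=1$, and $Q(i,0)$ vanishes at the $\lambda$ nonzero elements of $[-\alpha,\gamma]$. So the coefficient of $i^\lambda$ in $Q$ is a nonzero constant. The coefficient of $i^{\lambda-1}$ has degree at most one in $w$. Hence the sum of the roots of $Q(\,\cdot\,,w)$ is an affine function of $w$.

By the first part of the proof, for both $w=-1$ and $w=-2$ the roots are the $\lambda$ elements of $[1-\alpha,\gamma]$. So the affine function is constant. Comparing $w=0$ with $w=-1$ gives $\alpha\equiv0\pmod p$, and thus $\alpha=0$.
\end{proof}

Finally, consider $U=(R-g)\bdot g^{[\gamma]}$, which has length $3p-3$. Every nonempty zero-sum subsequence of $U$ can be written as $(T-g)\bdot g^{[i]}$ with $T\mid R$ nonempty and $i\in[0,\gamma]$. We may take $i\geq1$ if it contains $g$. Here $T$ has a type $(i,w)$, so by \eqref{long} the zero-sum has length $w+2i\geq p+1+2i$. Thus $U$ is $[1,p]$-free, and none of its zero-sums of length $p+1$ contains $g$.

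By Theorem \ref{known-inverse}.4, $U=e_1^{[p-1]}\bdot e_2^{[p-1]}\bdot(xe_1+e_2)^{[p-1]}$. Choose $j\in[1,p-1]$ with $jx\equiv-1\pmod p$. Then $e_1\bdot e_2^{[p-j]}\bdot(xe_1+e_2)^{[j]}$ is a zero-sum of length $p+1$ that contains all three values in $U$. One of them is $g$, since $\gamma\geq1$. This contradiction completes the proof.
\end{proof}

The last lemma is the inductive step for both theorems. Let $m,q\geq2$ and $n=mq$, and let $G$ be either $C_m\oplus C_n$ or $C_n\oplus C_n$. Then $H=mG$ is isomorphic to $C_q$ or $C_q\oplus C_q$, respectively. Let $\varphi:G\to G/H\cong C_m\oplus C_m$ be the natural map, and let $N=\s(H)-1$. A \emph{block} is a sequence of $m$ terms with sum in $H$. A \emph{decomposition} of $S$ is a factorization $S=R\bdot W_1\bdot\ldots\bdot W_N$ in which each $W_j$ is a block.

\begin{lemma}\label{blocks}
In this setting, assume that Theorem \ref{main} holds for $C_m\oplus C_m$. Let $\gamma\in[1,m-1]$ and $k=m-1-\gamma$, and let $S$ be an $[n,n+\gamma]$-free sequence of length $Nm+4m-4-\gamma$ over $G$. Then $S$ has a decomposition, and every decomposition has the following properties.
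\begin{itemize}
\item[(a)] The sequence $\sigma(W_1)\bdot\ldots\bdot\sigma(W_N)$ is $[q,q]$-free. Also $R=0^{[m-1]}\bdot R^*$, where $\varphi(R^*)$ is $[1,m+\gamma]$-free of length $2m-2+k$.
\item[(b)] Some $q-1$ of the $W_j$ have total sum $0$. Every block in any such family has the form $g^{[m]}$ with $\vp_g(R)=m-1$.
\item[(c)] If $k\geq2$, then at most three different sequences other than $0^{[m]}$ occur among the $W_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Fewer than $N$ disjoint blocks leave at least $5m-4-\gamma\geq\s(G/H)$ terms of $S$ unused, so they can be extended to a decomposition. Call $V$ a \emph{weak block} if $\sigma(V)\in H$ and $|V|\in[m,m+\gamma]$. Given disjoint blocks in $S$ and at most one further disjoint weak block, their sums form a $[q,q]$-free sequence over $H$. This has three consequences.
\begin{itemize}
\item[(i)] Such a family has at most $N$ members.
\item[(ii)] In a decomposition, every weak block $V\mid R\bdot W_j$ has $\sigma(V)=\sigma(W_j)$.
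\item[(iii)] A term of $R$ and a term of $W_j$ with the same image under $\varphi$ are equal.
\end{itemize}
For (ii), Theorem \ref{propD} shows that two $[q,q]$-free sequences of length $N$ cannot differ in exactly one term: for $q\geq3$ all their multiplicities equal $q-1$, and for $q=2$ both list the elements of $H$. Statement (iii) follows from (ii) by exchanging the two terms.

\medskip
\noindent(a): By (i), $\varphi(R)$ is $[m,m+\gamma]$-free of length $4m-4-\gamma$. By Theorem \ref{main}, exactly $m-1$ terms of $R$ lie in $H$, and the image of the other terms is $[1,m+\gamma]$-free. If $x\in H$ is a term of $R$, then (ii) applied to $W_1\bdot x$ gives $x=0$. This proves (a).

Before going on, let $z$ be the number of terms of $S$ in $H$. Group them into $\lfloor z/m\rfloor$ blocks and extend to a decomposition. By (a), $z\equiv-1\pmod m$. If some block in $S$ had exactly $j\in[1,m-1]$ terms in $H$, then starting with that block would similarly give $z-j\equiv-1\pmod m$. So every block lies in $H$ or avoids $H$. By (iii), a block $W_j$ lying in $H$ equals $0^{[m]}$. For any other $W_j$,
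\begin{equation}\label{noshorter}
\varphi(R^*\bdot W_j)\mbox{ is }[1,m-1]\mbox{-free},
\end{equation}
since a shorter zero-sum could be padded with zeros to give a block that neither lies in $H$ nor avoids $H$.

\medskip
\noindent(b): Appending $0$ to the sequence of block sums creates a zero-sum of length $q$, so such a family exists. Let $W_j\neq0^{[m]}$ belong to such a family. Suppose that $V\mid R^*\bdot W_j$ is a weak block with $|V|>m$. By (ii), replacing $W_j$ with $V$ in the family gives a zero-sum with length in $[n-m+1,n-1]$. The zeros of $R$ extend it to length $n$, which is impossible.

So by \eqref{noshorter}, all nonempty zero-sums of $\varphi(R^*\bdot W_j)$ of length at most $m+\gamma$ have length $m$. No two are disjoint, by (i). Lemma \ref{exchange} gives $\varphi(W_j)=e^{[m]}$, where $e$ occurs $m-1$ times in $\varphi(R^*)$. Now apply (iii).

\medskip
\noindent(c): This exchange argument is similar to one in \cite{GL2}. By Theorem \ref{known-inverse}, $\varphi(R^*)=e_1^{[m-1]}\bdot e_2^{[m-1]}\bdot(e_1+e_2)^{[k]}$. Let $W_j\neq0^{[m]}$, and suppose that $\varphi(W_j)$ has a term $u\notin\{e_1,e_2,e_1+e_2\}$. From $R^*\bdot W_j$, set aside one term with image $u$ and one with image $e_1+e_2$. At least $3m-2=\eta(G/H)$ terms remain, so by \eqref{noshorter} they contain a block $W'$.

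Put $U=\varphi(R^*\bdot W_j\bdot(W')^{[-1]})$. By (a), applied to the decomposition with $W'$ in place of $W_j$, the sequence $U$ also has the form in Theorem \ref{known-inverse}.3. It takes only three values, two of which are $u$ and $e_1+e_2$. So we may assume that it omits $e_1$.

A zero-sum of length $m$ with $m-1$ equal terms is constant. Hence $\varphi(W')=e_1^{[m]}$, the element $e_1$ occurs in $\varphi(W_j)$, and $u$ occurs there at most $m-2$ times. Thus the values in $U$ are $e_2$, $e_1+e_2$ and $u$, and $u$ is the one with multiplicity $k$. So $u=e_1+2e_2$. But now
$$(k-1)(e_1+2e_2)=\sigma(U)=\sigma(\varphi(R^*))=(k-1)(e_1+e_2),$$
which is false because $k-1\in[1,m-1]$.

Therefore all terms of $\varphi(W_j)$ lie in $\{e_1,e_2,e_1+e_2\}$. A zero-sum of length $m$ with these values is constant. By (iii), $W_j$ is determined by that constant value.
\end{proof}

Both theorems now follow.

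\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $n$ that there are no exceptions over $G=C_n\oplus C_n$. By Lemma \ref{prime}, we may assume that $n=mq$, where $q$ is the least prime divisor of $n$ and $m\geq q$. Suppose that $S$ is a $\gamma$-exception, chosen with $\alpha=\vp_0(S)$ as large as possible. By Lemma \ref{reduce}(b),
\begin{equation}\label{onlyzeros}
\mbox{every zero-sum in $S$ of length at most $\alpha+\gamma+1$ consists of zeros.}
\end{equation}

\medskip
\noindent\textbf{Case 1:} $\gamma\geq q$.

Let $\delta=\lfloor\gamma/q\rfloor\in[1,m-1]$. Since $\s(G/qG)=4q-3$, we can successively extract from $S$ a total of $4m-4-\delta$ disjoint subsequences of length $q$ with sums in $qG\cong C_m\oplus C_m$. Their sums form an $[m,m+\delta]$-free sequence, so by induction $m-1$ of the sums are $0$. By \eqref{onlyzeros}, $\alpha\geq(m-1)q\geq n/2$. This contradicts Lemma \ref{reduce}(a).

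\medskip
\noindent\textbf{Case 2:} $\gamma<q$.

Lemma \ref{blocks} applies with $N=4q-4$. Fix a decomposition. Then $\alpha\geq m-1$, and by Theorem \ref{propD} the block sums take four values, each $q-1$ times. If one value were $0$, then \eqref{onlyzeros} would give $\alpha\geq m-1+(q-1)m=n-1$. So all four values are nonzero. This forces $q\neq2$, so $n$ is odd.

By Lemma \ref{blocks}(c), we have $m-1-\gamma\leq1$. Hence $m\leq q+1$, and so $m=q$. By Lemma \ref{blocks}(b), there are $g_1,\ldots,g_{q-1}$, each with multiplicity $q-1$ in $R^*$, such that $q(g_1+\ldots+g_{q-1})=0$. As $n=q^2$, this means that $g_1+\ldots+g_{q-1}\in H$. But $g_1\bdot\ldots\bdot g_{q-1}\mid R^*$, contrary to Lemma \ref{blocks}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $q=n/m$ and $\gamma=b-n=m-1-k$. The lower bound $\s_{[a,b]}(G)\geq\s_{\leq b}(G)+a-1$ follows from Lemma \ref{shift}(a). For the upper bound, and for showing that extremal sequences have the stated forms, we may append $n-a$ zeros and assume that $a=n$. The case $\gamma=0$ is then Theorem \ref{known-direct}, so let $\gamma\geq1$.

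Suppose that $m=n$. By Theorem \ref{main}, an $[n,b]$-free sequence of length $4n-4-\gamma$ has the form in Item 1 with $t=0$. There is no such sequence with one more term, since deleting any of its terms would have to leave exactly $n-1$ zeros.

Now suppose that $q\geq2$, so that $H=mG\cong C_q$ and $N=2q-2$. A sequence of length $2m+2n-3-\gamma$ has a decomposition with $|R|=4m-3-\gamma$. By the previous paragraph, $R$ contains a weak block. Some $q$ of the resulting $N+1$ sums add up to $0$, so the sequence is not $[n,b]$-free. This determines $\s_{[n,b]}(G)$.

Let $S$ be extremal, and take a decomposition as in Lemma \ref{blocks}. By Theorem \ref{propD}, the block sums form a sequence $c_1^{[q-1]}\bdot c_2^{[q-1]}$, where $c_1-c_2$ generates $H$.

\medskip
\noindent\textbf{Case 1:} $0\in\{c_1,c_2\}$.

By Lemma \ref{blocks}(b), each of the $q-1$ blocks with sum $0$ is either $0^{[m]}$, or $f^{[m]}$ with $mf=0$ and $\vp_f(R^*)=m-1$. Such an $f$ has order $m$ by Lemma \ref{blocks}(a). Delete the $m-1$ zeros of $R$ one at a time, and then these blocks one at a time. By Lemma \ref{shift}(b), what remains is a $[1,b]$-free sequence $S'$. It contains $R^*$, so each $f$ occurs in it exactly $m-1$ times. This is Item 1.

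\medskip
\noindent\textbf{Case 2:} $c_1,c_2\neq0$.

A family of $q-1$ blocks with total sum $0$ must now use both values. So every $W_j$ belongs to such a family, and equals $g^{[m]}$ with $\vp_g(R^*)=m-1$. As $|R^*|<3(m-1)$, there are exactly two such elements $g_1$ and $g_2$, with $mg_i=c_i$. Hence
$$S=0^{[m-1]}\bdot g_1^{[n-1]}\bdot g_2^{[n-1]}\bdot T,\qquad R^*=g_1^{[m-1]}\bdot g_2^{[m-1]}\bdot T,\qquad |T|=k.$$

The elements $\varphi(g_1),\varphi(g_2)$ form a basis of $G/H$, and every term $x$ of $T$ has $\varphi(x)=\varphi(g_1+g_2)$. For $k\geq2$, this is Theorem \ref{known-inverse}.3. For $k\leq1$, it holds because $\varphi(g_1)^{[m-1]}\bdot\varphi(g_2)^{[m-1]}$ is zero-sum free of maximal length, and $\varphi(R^*)$ is zero-sum when $k=1$. Since $m(g_1-g_2)$ generates $H$, it follows that $g_1,g_2$ generate $G$ and that $\ord(g_1-g_2)=n$.

For a term $x$ of $T$, the sequence $V=0\bdot g_1^{[m-1]}\bdot g_2^{[m-1]}\bdot x$ divides $R$, has length $2m$, and has sum in $H$. The sums of $q-2$ blocks cover all of $H$ except $-c_1-c_2$. As $S$ has no zero-sum of length $n$, we must have $\sigma(V)=c_1+c_2$, that is, $x=g_1+g_2$. This is Item 2.

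\medskip
It remains to check, for all $a$ and $q$, that the listed sequences are $[a,b]$-free. Their lengths are as required. Let $T$ be a zero-sum subsequence of a sequence in Item 1. Delete from $T$ all zeros and as many factors $f_i^{[m]}$ as possible. This leaves a zero-sum subsequence of $S'$. If it is nonempty, then $|T|>b$. If it is empty, then $T\mid0^{[a-1-tm]}\bdot f_1^{[m]}\bdot\ldots\bdot f_t^{[m]}$, so $|T|<a$.

For Item 2, we may assume that $a=n$ by Lemma \ref{shift}(b). Let
$$T=0^{[x_0]}\bdot g_1^{[x_1]}\bdot g_2^{[x_2]}\bdot(g_1+g_2)^{[x_3]}$$
be a zero-sum subsequence with $|T|\in[n,n+m-1-k]$. Reducing modulo $mG$ gives $x_1+x_3=um$ and $x_2+x_3=vm$ with integers $u,v\geq0$. Then $|T|=(u+v)m+x_0-x_3$ with $x_0-x_3\in[-k,m-1]$, which forces $u+v=q$. So $0=\sigma(T)=vm(g_2-g_1)$, and $v\in\{0,q\}$. This gives $x_1=n$ or $x_2=n$, and neither is possible.
\end{proof}

\end{document}
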